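# Exact Dynamics and Retrieval Lifetime of a Recurrent Neural Network with Common Synaptic Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a sequential associative memory whose fixed couplings generate a random input shared by all neurons. The existing theory of this model assumes that the crosstalk noise is Gaussian and that the common inputs at different times are independent. We determine the limiting law of the dynamics without either assumption. The first assumption is correct, and the second fails from the third input onward. The method also covers the autoassociative model. For the sequential model we then split the common input into independent fresh noise and a quenched part that stays bounded throughout retrieval. It follows that retrieval ends with probability one for every input strength $\delta>0$, and that the lifetime is $\exp\{[\Delta(\alpha)+o(1)]/\delta^2\}$ as $\delta\to0$. We give a variational formula for the barrier $\Delta$ and show that it closes as $(\alpha_c-\alpha)^{1/2}$ at the storage capacity. At small loading rates $\alpha$, the independence assumption underestimates the lifetime by an exponentially large factor.

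**Keywords:** common synaptic inputs, associative memory, sample dependence, time correlation, lifetime

## 1. Introduction

Neurons that share an input tend to fire together, which makes shared input a candidate mechanism for synfire chains [1]. Amari *et al.* showed how it produces correlated firing in a layered network [2]. Yamana and Okada added it to a layered associative memory [3]. There the overlap remains random in an infinite network and must be described by a probability density function (PDF).

Kawamura, Yamana and Okada carried this description over to a recurrent network, the sequential associative memory [4]. They obtained a recurrence for the PDF by assuming Gaussian crosstalk noise and temporally independent common inputs. They left open whether the crosstalk is Gaussian when retrieval fails, and they expected the autoassociative model to be hard to treat rigorously. A subsequent study used externally generated inputs, for which independence holds by construction [5]. Without common inputs, the sequential model had been solved by generating functionals, with storage capacity $\alpha_c\approx0.269$ [6, 7].

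Self-generated common inputs have since been studied in rate networks with random couplings [8–10]. Hayakawa and Fukai argued that such an input is conditionally Gaussian, with a covariance determined by its own history [9]. Sherf *et al.* recently derived a law of collective histories for couplings that depend on the preneuron, and evaluated it numerically [10]. These two works are the closest to ours, and the form of the path density in §3.2 is theirs. They are formal mean-field calculations and do not treat stored patterns or escape from retrieval. The rigorous mean-field theorems reviewed by Touboul mostly concern independent couplings [11].

In this paper, we first prove a limit theorem for the model of ref. 4 at all parameter values, and for its autoassociative counterpart (Theorem 1). Each input depends on the entire past, so this theorem alone says little about long times. We therefore separate the quenched part of the input and bound it uniformly over all retrieval histories (Theorem 2). This leads to our main results, the exact exponential rate of the retrieval lifetime (Theorem 3) and its dependence on the loading rate (Theorem 4). Throughout, the limit of infinitely many neurons is taken first.

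## 2. Sequential Associative Memory Model

There are $N$ neurons $x_i^t=\pm1$ and $p$ patterns $\xi^0,\dots,\xi^{p-1}$, with $p/N\to\alpha>0$. Pattern components are independent uniform signs, and pattern indices are taken modulo $p$. The dynamics is

$$x_i^{t+1}=\operatorname{sgn}\Big(\sum_j(J^0_{ij}+w_j)x_j^t\Big),\qquad J^0_{ij}=\frac1N\sum_\mu\xi_i^{\mu+1}\xi_j^\mu,\tag{1}$$

with $\operatorname{sgn}0=1$. The initial state has independent components, with $\operatorname{Prob}[x_i^0=\xi_i^0]=(1+m_0)/2$ and $0<m_0\le1$. The $w_j$ are independent $\mathcal N(0,\delta^2/N)$ variables, independent of everything else, and $\delta>0$.

The common synaptic input, the overlap and the time correlation are

$$\eta_t^N=w\cdot x^t,\qquad m_t^N=\frac{\xi^t\cdot x^t}{N},\qquad C_{ts}^N=\frac{x^t\cdot x^s}{N}.\tag{2}$$

We also use the *driven network* $x^{t+1}=\operatorname{sgn}(J^0x^t+e_t)$, in which a prescribed sequence $e=(e_0,e_1,\dots)$ replaces the common input. Its quantities are marked by $[e]$. The state $x^t[e]$ depends only on $e_0,\dots,e_{t-1}$, and $x^t=x^t[\eta^N]$.

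Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put

$$M(r,b)=\Phi(b+r)-\Phi(b-r),\quad K(r,b)=\phi(b+r)+\phi(b-r),\quad R=\frac{M}{\sqrt{\alpha+K^2}}.\tag{3}$$

## 3. Theory

### 3.1 Macroscopic state

Fix $e$ and a final time $T$. Let $\zeta=(X_0,\xi^0,\dots,\xi^T)$ have the law of $\zeta_i=(x_i^0,\xi_i^0,\dots,\xi_i^T)$. Define an effective neuron by

$$X_{t+1}=\operatorname{sgn}(m_t\xi^{t+1}+Z_t+e_t),\qquad m_t=E[\xi^tX_t],\qquad C_{ts}=E[X_tX_s].\tag{4}$$

Here $Z$ is a centered Gaussian process, independent of $\zeta$, with covariance

$$Q_{ts}=\alpha C_{ts}+U_tU_sQ_{t-1,s-1},\qquad U_0=0,\qquad U_{t+1}=E[Z_tX_{t+1}]/Q_{tt}.\tag{5}$$

With $\sigma_t^2=Q_{tt}$, $r_t=m_t/\sigma_t$ and $b_t=e_t/\sigma_t$, we have $\sigma_0^2=\alpha$ and

$$m_{t+1}=M(r_t,b_t),\qquad U_{t+1}=\frac{K(r_t,b_t)}{\sigma_t},\qquad\sigma_{t+1}^2=\alpha+K(r_t,b_t)^2.\tag{6}$$

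These are the equations expected from refs. 4, 6 and 7. We prove that they describe the driven network, using tree expansion and polynomial approximation as developed for message-passing algorithms [12, 13].

**Polynomial outputs.** Replace $\xi^0,\dots,\xi^T$ in $J^0$ by independent copies. Call the resulting matrix $A$ and its $p$ patterns $\tilde\xi^\mu$. Consider

$$\hat x^0=x^0,\qquad z^t=A\hat x^t,\qquad\hat x_i^{t+1}=P_t(z_i^t,\zeta_i),$$

where $P_t$ is polynomial in its first argument. Take the site average of a polynomial in $z_i^0,\dots,z_i^T$ with coefficients depending on $\zeta_i$. It is a finite linear combination of sums

$$N^{-1-n}\sum_{(i_v),(\mu_a)}\ \prod_v\varphi_v(\zeta_{i_v})\prod_{a=(v\to v')}\tilde\xi^{\mu_a+1}_{i_v}\tilde\xi^{\mu_a}_{i_{v'}}.\tag{7}$$

Each sum belongs to a rooted tree with $n$ arcs directed away from the root, and the $\varphi_v$ are bounded. An arc stands for a factor $z^t$, and its head stands for the expansion of $\hat x^t$.

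A term has nonzero expectation only if every variable $\tilde\xi_i^\nu$ occurs an even number of times. It then contains at most $n$ distinct variables. Link two arcs if they share a variable, and call the connected classes of arcs *blocks*. Form a bipartite multigraph $\mathcal G$ on the distinct neuron labels and the blocks. Each distinct variable $\tilde\xi_i^\nu$ gives one edge, joining $i$ to the block that contains the variable.

The graph $\mathcal G$ is connected, so its number of vertices $n'$ is at most $n+1$. One pattern label in a block determines the others, so each scheme of coincidences is realized by $O(N^{n'})$ terms. Only $n'=n+1$ survives in the limit. In that case $\mathcal G$ is a tree and every variable occurs exactly twice.

Root $\mathcal G$ at the label of the original root, and consider a block. Each neighboring neuron meets exactly two of its arcs, so these arcs form one cycle through the neighbors. Call a neighbor a *source* if both arcs start there. A child of the block cannot be a source, because a path from the root must enter that child through the block. Thus only the parent can be a source.

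Every arc lowers the pattern index by one. For $p>n$, equally many arcs must therefore run in each direction around the cycle. The block consequently consists of two directed paths of equal length from its parent to a common endpoint. No arc returns to a parent, so an interior neuron of these paths labels just one vertex of the original tree. Conversely, every arrangement of such blocks is realized, with a limiting factor $\alpha$ per block.

At each neuron, the outgoing arcs that do not continue a path are thus paired in all possible ways. Each pair starts a block, and the weights of different pairs multiply. This is Wick's rule for a Gaussian vector $Z$, independent of $\zeta$, whose covariance $Q_{ts}$ is the total weight of a pair $z^t,z^s$.

We compute that weight by induction on time, writing $X_{t+1}=P_t(Z_t,\zeta)$. At an interior neuron, choosing the arc that continues the path differentiates the polynomial. Averaging the remaining factors gives $U_{t+1}=E[\partial_zP_t]$. The common endpoint gives an entry of $C$. Summing over path lengths yields

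$$Q_{ts}=\alpha\sum_{k=0}^{\min(t,s)}C_{t-k,s-k}\prod_{j=0}^{k-1}U_{t-j}U_{s-j}.$$

After Gaussian integration by parts in $U$, this is eq. (5).

For a product of two sums (7), the same count leaves only graphs with two components, whose weights factorize. Hence the variances vanish, and all empirical moments converge in probability. Gaussian laws are determined by their moments. Site averages of almost everywhere continuous functions of polynomial growth therefore converge too.

**Approximation of the sign.** Keep the numbers $m_t$ defined by eq. (4). Polynomials are dense in Gaussian $L^2$. For each integer $k$, we can therefore choose $P_0,P_1,\dots$ successively so that $P_t$ is within $1/k$ of $\operatorname{sgn}(m_t\xi^{t+1}+z+e_t)$ in $L^2$. The norm is taken under the limiting law of $(z^t,\zeta)$, which depends only on the earlier polynomials.

Gaussian expectations of these sign functions and their products are continuous in the covariance, and $Q_{tt}\ge\alpha$ in eq. (5). By induction, the parameters $C,U,Q$ of the polynomial iteration tend to those of eqs. (4) and (5) as $k\to\infty$.

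**Comparison with the driven network.** Write $\|x\|_N^2=N^{-1}\sum_i x_i^2$. Call a quantity *negligible* if it tends to zero in probability when $N\to\infty$ and then $k\to\infty$. For a $p\times N$ matrix $\Xi$ of independent signs, all moments of $\|\Xi\|/\sqrt N$ are bounded [14]. In particular, $\|J^0\|$ is bounded in probability.

A cyclic relabeling of the $\tilde\xi^\mu$ leaves $A$ unchanged. Hence, for every $\nu$,

$$E\Big[\Big(\frac{\tilde\xi^\nu\cdot\hat x^t}{N}\Big)^2\Big]\le\frac1pE\Big[\frac{\|\tilde\Xi\|^2}{N}\|\hat x^t\|_N^2\Big]=O(1/N),$$

since the count above bounds all moments of $\|\hat x^t\|_N$. For $\mu\le T$, the overlap of $\hat x^t$ with $\xi^\mu$ is $m_t$ if $\mu=t$ and zero otherwise, up to negligible errors. The matrix $J^0-A$ consists of a bounded number of rank-one terms involving only these overlaps. Therefore $\|J^0\hat x^t-z^t-m_t\xi^{t+1}\|_N$ is negligible for $t<T$.

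Suppose $\|x^t[e]-\hat x^t\|_N$ is negligible. Then so is $d=\|J^0x^t[e]-z^t-m_t\xi^{t+1}\|_N$. After $e_t$ is added, these two fields have different signs on at most a fraction

$$d^2/\gamma^2+N^{-1}\#\{i:|z_i^t+m_t\xi_i^{t+1}+e_t|\le\gamma\}$$

of the sites, for any $\gamma>0$. The limiting field has a bounded density, so the second term is $O(\gamma)$ in the limit. Letting $\gamma\to0$ advances the induction to $t+1$. We conclude that

$$m_t^N[e]\to m_t[e],\qquad C^N_{ts}[e]\to C_{ts}[e]\qquad\text{in probability.}\tag{8}$$

The empirical law of the crosstalk $J^0x^t[e]-m_t\xi^{t+1}$ likewise tends to $\mathcal N(0,\sigma_t^2)$.

### 3.2 Probability density function

The matrix $C[e]$ is positive definite. Indeed, $X_t$ has correlation $m_t>0$ with $\xi^t$, which is independent of $X_0,\dots,X_{t-1}$. Define

$$\pi_T(e)=\frac{\exp\big(-e^{\mathsf T}C[e]^{-1}e/2\delta^2\big)}{(2\pi\delta^2)^{(T+1)/2}\sqrt{\det C[e]}},\qquad e\in\mathbb R^{T+1}.\tag{9}$$

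Let $C_{<t}$ be the block of times before $t$, and put $\mathbf c_t=(C_{ts})_{s<t}$. Both depend only on $e_{<t}$. The ratio $\pi_t/\pi_{t-1}$ is the density in $e_t$ of

$$\mathcal N\Big(\mathbf c_t^{\mathsf T}C_{<t}^{-1}e_{<t},\ \delta^2\big(1-\mathbf c_t^{\mathsf T}C_{<t}^{-1}\mathbf c_t\big)\Big).\tag{10}$$

The $\pi_T$ are therefore normalized and consistent, and they define a process $(\eta_t)_{t\ge0}$.

To connect this process with eq. (1), condition on the patterns and $x^0$. For a list of states $\mathbf x=(x^0,\dots,x^T)$, let $D_{\mathbf x}$ be the set of inputs that drive the network along $\mathbf x$. These sets partition $\mathbb R^{T+1}$.

By causality, $\eta^N$ is the unique solution of the equations $e_t=w\cdot x^t[e]$. Thus $\eta^N\in D_{\mathbf x}$ exactly when the Gaussian vector $(w\cdot x^t)_{t\le T}$, formed from the fixed list, lies in $D_{\mathbf x}$. On that event the two vectors coincide.

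Wherever $\det C^N[e]>0$, the conditional density $\pi^N_T$ of $\eta^N$ is therefore exactly eq. (9) with $C^N$ in place of $C$. Set $\pi_T^N=0$ elsewhere. The total variation distance between the conditional law and $\pi_T$ is at most $\int(\pi_T-\pi_T^N)_+\,de$. Its expectation tends to zero by eq. (8) and dominated convergence. Integrating the error probabilities in eq. (8) against $\pi_T$ now shows that those limits also hold at $e=\eta^N$. We have proved the following.

**Theorem 1.** *For every $\alpha,\delta>0$, $m_0\in(0,1]$ and finite $T$, the law of $(\eta_t^N)_{t\le T}$ converges in total variation to (9). Moreover, $(\eta^N,m^N,C^N)$ converges jointly in law to $(\eta,m[\eta],C[\eta])$. Given the input history, the limiting distribution of the crosstalk over neurons is Gaussian, whether or not retrieval succeeds.*

### 3.3 Autoassociative memory model

In this subsection only, let $J^0_{ij}=N^{-1}\sum_\mu\xi_i^\mu\xi_j^\mu$ for $i\ne j$ and $J^0_{ii}=0$, and let $m_t$ be the overlap with $\xi^0$. The effective neuron known from generating functionals [15] is

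$$X_{t+1}=\operatorname{sgn}\Big(m_t\xi^0+Z_t+\sum_{s<t}\Lambda_{ts}X_s+e_t\Big),\tag{11}$$

$$\Lambda=\alpha G(1-G)^{-1},\qquad Q=\alpha(1-G)^{-1}C(1-G^{\mathsf T})^{-1}.$$

Here $G$ is strictly lower triangular. Its row $t$ contains the regression coefficients of $X_t$ on $Z_0,\dots,Z_{t-1}$.

If $C$ is nonsingular up to time $t$, so is $Q$. Given $\zeta$ and $Z_{<t}$, the variables $X_0,\dots,X_t$ are then fixed, whereas $X_{t+1}$ takes both signs with positive probability. By induction, $C$ is always positive definite, and each field in eq. (11) has a bounded density.

Repeat §3.1, resampling only $\xi^0$ and allowing $P_t$ to depend on $z^0,\dots,z^t$. An arc still contains two distinct variables, and only the parent of a block can be a source. The balance between directions no longer applies. A block is therefore either a directed cycle returning to its parent through at least one other neuron, or two paths of arbitrary lengths to a common endpoint.

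An interior neuron is entered only once from the side of the root. The arc that continues the block descends from that entry, possibly through directed cycles of the neuron's own child blocks. Let $G_{ts}$ be the total weight of such a neuron when it is entered at $\hat x^t$ and left by $z^s$.

Summing the directed cycles replaces every factor $z^t$ by $Z_t+\sum_s\Lambda_{ts}X_s$, with $\Lambda=\alpha\sum_{k\ge1}G^k$. Here $Z_t$ stands for an arc that does not start such a cycle. Summing the pairs of paths gives $Q=\alpha\sum_{k,l\ge0}G^kC(G^{\mathsf T})^l$. Choosing the continuing arc gives $G_{ts}=E[\partial X_t/\partial Z_s]$, which is the regression coefficient by Gaussian integration by parts.

The change of variables between $z$ and $Z$ is triangular and polynomial in both directions. We may therefore choose $P_t$ to approximate eq. (11) as a bounded, almost everywhere continuous function of $(Z_0,\dots,Z_t,\zeta)$. The regression coefficients converge because $Q$ is nonsingular. The comparison step applies with $J^0-A=N^{-1}(\xi^0\xi^{0\mathsf T}-\tilde\xi^0\tilde\xi^{0\mathsf T})$, and §3.2 then applies as written.

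Thus *the convergence statements of Theorem 1 also hold for the autoassociative model, with $m$ and $C$ computed from eq. (11).*

## 4. Effect of Common Synaptic Inputs

### 4.1 Time correlation

We return to the sequential model. The mean activity

$$a_{t+1}=E[X_{t+1}]=\Phi(b_t+r_t)+\Phi(b_t-r_t)-1$$

has the sign of $e_t$. For $t\ge1$ we have $C_{0t}=Q_{0t}=0$, and hence $C_{12}=a_1a_2$. By eq. (10), $\eta_0$ and $\eta_1$ are independent $\mathcal N(0,\delta^2)$ variables, but

$$\eta_2\mid\eta_0,\eta_1\ \sim\ \mathcal N\big(a_1a_2\eta_1,\ \delta^2(1-a_1^2a_2^2)\big).\tag{12}$$

Consequently $E[\eta_0\eta_2]=E[(a_1\eta_0)(a_2\eta_1)]>0$ at all parameter values. The independence assumption of ref. 4 fails even when $m_0=1$.

The one-time PDF of the overlap changes too. A Taylor expansion of $M$ in the mean and variance of eq. (12) shifts $E[m_3]$, to leading order, by

$$\tfrac12\sigma_2^{-2}\,\partial_b^2M(r_2,0)\,E[a_1^2a_2^2(\eta_1^2-\delta^2)].$$

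Here $\partial_b^2M(r,0)=-rK(r,0)$, and the leading term of $a_1a_2$ is $U_1U_2\eta_0\eta_1$. The exact mean overlap therefore differs from that of ref. 4 by

$$-m_2\sigma_2^{-2}U_1^2U_2^2U_3\,\delta^6+O(\delta^8),\tag{13}$$

with coefficients evaluated at zero input. This high order is consistent with the good numerical agreement reported there for $\delta=0.2$.

### 4.2 Quenched and fresh parts of the input

For $\omega=(r,b)$, expand

$$\psi_\omega(z)=\tfrac12[\operatorname{sgn}(z+b+r)+\operatorname{sgn}(z+b-r)]$$

in orthonormal Hermite polynomials, with coefficients $c_k(\omega)$. Then $c_0$ is the mean activity, $c_1=K$, and $\sum_kc_k^2=1-M$. We represent correlations by tensor features, as is customary for network kernels [16].

Let $\mathcal F=\bigoplus_{k\ge0}(\ell^2)^{\otimes k}$, and fix a linear isometry $\iota:\mathcal F\oplus\ell^2\to\ell^2$. For $|v|\le1$, define

$$Y_\omega(v)=\bigoplus_{k\ge0}c_k(\omega)v^{\otimes k},\qquad V_\omega(v)=\frac{\iota\big(\sqrt\alpha\,Y_\omega(v)\oplus Kv\big)}{\sqrt{\alpha+K^2}}.\tag{14}$$

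Starting from $y_0=0$ and $v_0=0$, put $y_{t+1}=Y_{\omega_t}(v_t)$ and $v_{t+1}=V_{\omega_t}(v_t)$, where $\omega_t=(r_t,b_t)$.

For $t\ne s$, the signs $\xi^{t+1}$ and $\xi^{s+1}$ are independent. Mehler's formula then gives

$$C_{t+1,s+1}=\sum_kc_k(\omega_t)c_k(\omega_s)\Big(\frac{Q_{ts}}{\sigma_t\sigma_s}\Big)^k.$$

Using eq. (5), induction on $\min(t,s)$ yields

$$C_{ts}=\langle y_t,y_s\rangle,\qquad Q_{ts}=\sigma_t\sigma_s\langle v_t,v_s\rangle\qquad(t\ne s).\tag{15}$$

The squared norms $q_t=|y_t|^2$ and $\varrho_t=|v_t|^2$ obey a closed recurrence,

$$q_{t+1}=\sum_kc_k(\omega_t)^2\varrho_t^k,\qquad\varrho_{t+1}=\frac{\alpha q_{t+1}+K(\omega_t)^2\varrho_t}{\alpha+K(\omega_t)^2}.\tag{16}$$

In particular, $q_t\le1-m_t$. These are time-dependent analogues of the persistent correlations in ref. 6.

We next show that $y_t$ forgets the distant past at a uniform rate. Fix $\theta\in(0,m_0)$ and define

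$$\Omega=\{(r,b):0\le r\le\alpha^{-1/2},\ M(r,b)\ge\theta\},\qquad\mathcal B=\{v:|v|^2\le1-\theta\}.$$

The set $\Omega$ is compact, and $V_\omega$ preserves $\mathcal B$ for $\omega\in\Omega$. We measure separation in the hyperbolic geometry of the ball, following the idea behind the Earle–Hamilton theorem [17]. With $d=1-|v|^2$ and $d'=1-|v'|^2$, put

$$H(v,v')=\frac{1-\langle v,v'\rangle}{\sqrt{dd'}}=1+\frac{|v-v'|^2+(\sqrt d-\sqrt{d'})^2}{2\sqrt{dd'}}.$$

On $\mathcal B$ this gives

$$\tfrac12|v-v'|^2\le H-1\le\theta^{-2}|v-v'|^2.\tag{17}$$

We have $\langle V_\omega v,V_\omega v'\rangle=\chi(\langle v,v'\rangle)$, where $\chi$ is a power series with nonnegative coefficients. It satisfies

$$\epsilon:=1-\chi(1)=\frac{\alpha M}{\alpha+K^2}\ge\epsilon_\theta:=\frac{\alpha\theta}{\alpha+1}.$$

Write $1-\chi(x)=\epsilon+(1-x)\chi_1(x)$. The series $\chi_1$ also has nonnegative coefficients, so $\chi_1(\langle v,v'\rangle)\le\sqrt{\chi_1(|v|^2)\chi_1(|v'|^2)}$ by the Cauchy–Schwarz inequality. With $\bar d=1-|V_\omega v|^2$ and $\bar d'=1-|V_\omega v'|^2$, it follows that

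$$1-\chi(\langle v,v'\rangle)\le\epsilon+H\sqrt{(\bar d-\epsilon)(\bar d'-\epsilon)}\le\epsilon+H\big(\sqrt{\bar d\bar d'}-\epsilon\big).$$

Dividing by $\sqrt{\bar d\bar d'}\le1$ gives the contraction

$$H(V_\omega v,V_\omega v')-1\le(1-\epsilon_\theta)\,[H(v,v')-1].\tag{18}$$

Let $\mathcal Y_\theta$ consist of $0$ and all points $Y_{\omega^{(0)}}V_{\omega^{(1)}}\cdots V_{\omega^{(n)}}(0)$, with $n\ge0$ and all $\omega^{(k)}\in\Omega$. It contains $y_t$ for every history with $m_1,\dots,m_t\ge\theta$.

Since $Y_\omega$ is a rescaled component of $V_\omega$, it is uniformly Lipschitz on $\mathcal B$. Both maps are uniformly $1/2$-Hölder in $\omega$, because $\|\psi_\omega-\psi_{\omega'}\|_{L^2}^2=O(|\omega-\omega'|)$. Put $\lambda=\sqrt{1-\epsilon_\theta}$. By eqs. (17) and (18), deleting all maps beyond the $k$th moves a point by $O(\lambda^k)$. Changing the $k$th parameter by $\kappa$ moves it by $O(\lambda^k\sqrt\kappa)$.

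To obtain an $\varepsilon$-net of $\mathcal Y_\theta$, it thus suffices to retain $O(\ln(1/\varepsilon))$ parameters and round each to a net of $\Omega$ with mesh proportional to $\varepsilon^2$. The covering numbers satisfy $\ln n(\varepsilon)=O(\ln^2(1/\varepsilon))$.

Let $W$ be the centered Gaussian field on $\mathcal F$ with $E[W(y)W(y')]=\langle y,y'\rangle$. Dudley's theorem states that $W$ has a bounded, uniformly continuous version on any set with $\int_0^1\sqrt{\ln n(\varepsilon)}\,d\varepsilon<\infty$ [18]. Hence

$$W_\theta^*:=\sup_{y\in\mathcal Y_\theta}|W(y)|<\infty\quad\text{almost surely.}\tag{19}$$

Taking a sequence $\theta\downarrow0$ gives a single version for which every map $e\mapsto W(y_t[e])$ is continuous.

Let $g_0,g_1,\dots$ be independent standard normal variables, independent of $W$, and define recursively

$$\eta_t=\delta\,W(y_t[\eta])+\delta\sqrt{1-q_t[\eta]}\;g_t.\tag{20}$$

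For a prescribed history $e$, the right-hand sides are jointly Gaussian with covariance $\delta^2C[e]$, by eq. (15). Now round the history on the right to a grid. Only countably many histories remain, so the partition argument of §3.2 gives the density (9) with $C$ evaluated at the rounded history. As the mesh tends to zero, the solutions converge almost surely and the densities converge pointwise to the normalized density $\pi_T$. Thus eq. (20) generates the limiting process of Theorem 1.

Equations (6), (14) and (20) replace the recurrence of ref. 4, which results from setting $W=0$ and $q_t=0$.

### 4.3 Loss of retrieval

The signal-to-noise ratio obeys $r_{t+1}=R(r_t,b_t)$. For $r>0$, both $M$ and

$$\frac MK=\int_0^r\frac{\cosh bx}{\cosh br}\exp\Big(\frac{r^2-x^2}{2}\Big)dx$$

decrease strictly with $|b|$. Since $R^{-2}=\alpha/M^2+K^2/M^2$, so does $R$. Therefore, for any input,

$$r_{t+1}\le f(r_t),\qquad f(r):=R(r,0).\tag{21}$$

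The function $f$ is increasing, and $f(r)-r$ has the sign of $h(r)-\alpha$, where

$$h(r)=\frac{M(r,0)^2}{r^2}-K(r,0)^2=\frac2\pi\Big[\int_0^1\!\!\int_0^1\exp(-\bar xr^2)\,dx_1dx_2-\exp(-r^2)\Big]$$

and $\bar x=(x_1^2+x_2^2)/2$. Differentiation gives

$$\exp(r^2)\frac{dh}{d(r^2)}=\frac2\pi\Big[1-\int_0^1\!\!\int_0^1\bar x\exp\big((1-\bar x)r^2\big)dx_1dx_2\Big],$$

which decreases strictly from $4/(3\pi)$ to $-\infty$. Thus $h$, which vanishes at $0$ and at infinity, has a single nondegenerate maximum $\alpha_c=h(r_c)$. This is the capacity found in ref. 6.

For $\alpha<\alpha_c$, the map $f$ has exactly two positive fixed points $r_-<r_+$. At either one, $f'=1+rh'/[2(\alpha+K^2)]$, so $0<f'(r_+)<1$.

Define the *lifetime* $\tau=\min\{t:m_t<\theta\}$. For $t<\tau$, eqs. (19) and (20) give $|\eta_t|\ge\delta(\sqrt\theta\,|g_t|-W_\theta^*)$. Since $\Omega$ is compact, an input beyond a fixed size forces $m_{t+1}<\theta$. The sequence $g_t$ is almost surely unbounded, so $\tau<\infty$.

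For any $\alpha>0$ we can choose $\theta$ so small that $f(r)<r$ on $(0,\theta/\sqrt\alpha]$. Equation (21) then drives $r_t$ to zero after time $\tau$. We have obtained the following.

**Theorem 2.** *The limiting common input has the representation (20). Its quenched part satisfies $|\delta W(y_t)|\le\delta W_\theta^*$ for all $t<\tau$, where $W_\theta^*$ is almost surely finite and depends neither on $\delta$ nor on $g$. For every $\alpha,\delta>0$ and $m_0\in(0,1]$, $m_t\to0$ almost surely.*

The retrieval state, which appears stable in the simulations of ref. 4 at small $\delta$, is therefore only metastable.

## 5. Probability Distribution of the Lifetime

### 5.1 Arrhenius law

Let $\alpha<\alpha_c$ and $0<\theta<\sqrt\alpha\,r_-<m_0$. The last inequality says that retrieval succeeds without common inputs.

Write $S=(r,\sigma,\varrho,q)$, and introduce the *control* $u_t=e_t/\sqrt{1-q_t}$. Equations (6) and (16) define a continuous map $S_{t+1}=F(S_t,u_t)$. Its retrieval fixed point is $S_*=(r_+,\sigma_+,0,0)$, where $\sigma_+^2=\alpha+K(r_+,0)^2$. The *cost* of a path is $\frac12\sum_tu_t^2$. Define the barrier

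$$\Delta(\alpha)=\inf\Big\{\sum_{t=0}^{n-1}\frac{e_t^2}{2(1-q_t)}\ :\ n\ge1,\ S_0=S_*,\ r_n<r_-\Big\}.\tag{22}$$

For the actual process, Theorem 2 gives

$$|u_t-\delta g_t|\le\delta W_\theta^*/\sqrt\theta\qquad(t<\tau).\tag{23}$$

This bound permits an exit-time argument of Freidlin–Wentzell type [19] without a Markov property for $S_t$.

Before time $\tau$, the state lies in the compact set

$$\mathcal S=\{\theta\le r\sigma\le1,\ \alpha\le\sigma^2\le\alpha+1,\ 0\le\varrho,q\le1-\theta\}.$$

Leaving $\mathcal S$ implies $r<r_-$. For $0<\gamma<\min(r_0,r_+)-r_-$, put $\mathcal S_\gamma=\mathcal S\cap\{r\ge r_-+\gamma\}$. We need four deterministic facts.

(a) *Zero control preserves $\mathcal S_\gamma$ and attracts it uniformly to $S_*$.* For $r$ and $\sigma$, this follows from the properties of $f$. Since $c_0=0$ at zero input, eq. (16) gives $q_{t+1}\le\varrho_t$ and $\varrho_{t+1}\le(1-\epsilon_\theta)\varrho_t$.

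(b) *Given $\nu>0$, for all small $\gamma$, any control $|u|\ge\nu$ takes a state of $\mathcal S$ with $r\le r_-+2\gamma$ to $r\le r_--\gamma$.* Such a control has $|b|\ge b_\nu=\nu\sqrt{\theta/(\alpha+1)}$. Strict monotonicity in $|b|$ gives $\max_{r\le r_-}R(r,b_\nu)<r_-$, and continuity completes the argument.

(c) *In a suitable norm, $F(\cdot,u)$ is a uniform contraction near $S_*$ for small $u$.* The map is smooth there. The nonzero eigenvalues of its Jacobian at $(S_*,0)$ are $f'(r_+)$ and $(1+\alpha)K^2/(\alpha+K^2)$. Both lie in $(0,1)$, since $K^2\le2/\pi$. Uniformly small controls therefore cannot cause escape, and $\Delta>0$.

(d) *Let $(S_t)_{t\le0}$ be a path of finite cost with $S_t\in\mathcal S_\gamma$ for $t<0$. Start instead from $S_*$ at time $-n$ and use the same controls. The resulting endpoint tends to $S_0$ as $n\to\infty$.* Indeed, $u_t\to0$ as $t\to-\infty$. By (a) and uniform continuity, $S_t\to S_*$ in that limit. Up to some fixed time $-n_0$, fact (c) keeps the two paths within $|S_{-n}-S_*|$ of each other. Continuity handles the last $n_0$ steps.

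**Lower bound.** Fix $0<c<\Delta$. Choose $\nu$ with $c+\nu^2/2<\Delta$, and choose $\gamma$ as in (b). We claim that, for some $L$, every path that starts in $\mathcal S_\gamma$ and first leaves it at step $L$ costs more than $c$.

Otherwise, take counterexamples with $L\to\infty$ and shift them to end at time zero. A diagonal subsequence converges to a path as in (d), of cost at most $c$, ending at $r\le r_-+\gamma$. By (d), a finite path from $S_*$ of cost at most $c$ reaches $r\le r_-+2\gamma$. By (b), one further control $\nu$ takes it below $r_-$. This contradicts eq. (22).

Now condition on $W$. The probability of leaving $\mathcal S_\gamma$ in the first $L$ steps tends to zero with $\delta$. By eq. (23), a first exit at a later time $t$ requires

$$\Big(\sum_{s=t-L}^{t-1}g_s^2\Big)^{1/2}\ge\frac{\sqrt{2c}}{\delta}-W_\theta^*\sqrt{L/\theta}.$$

This event has probability $\exp[-(c+o(1))/\delta^2]$, the same for every $t$. A union bound gives $\operatorname{Prob}[\tau\le\exp(c'/\delta^2)\mid W]\to0$ for all $c'<c$.

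**Upper bound.** Fix $c>\Delta$ and an escape sequence from $S_*$ of cost less than $c$. Choose $\nu$ with $2\nu^2<c$, and choose $\gamma$ as in (b). From a state in $\mathcal S_\gamma$, apply a long fixed string of zeros followed by the escape sequence. From a state in $\mathcal S\setminus\mathcal S_\gamma$, apply the single control $2\nu$.

By (a), (b) and continuity, there are $\kappa>0$ and $\bar r<r_-$ such that these prescriptions reach $r\le\bar r$ even when each control is changed by up to $\kappa$. Equation (21) then gives $m<\theta$ within a bounded number of steps, whatever the inputs. Let $L'$ bound the total number of steps.

Condition again on $W$. For small $\delta$, the error in eq. (23) is below $\kappa/2$. Given the past, the variables $\delta g_t$ follow the required prescription within $\kappa/2$ with probability at least $\exp(-c/\delta^2)$. Hence

$$\operatorname{Prob}[\tau>kL'\mid W]\le\big(1-\exp(-c/\delta^2)\big)^k.$$

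Together, the two bounds show that $\delta^2\ln\tau\to\Delta$ in probability for almost every $W$, and therefore also after averaging over $W$.

Finally, let $\tau^N=\min\{t:m_t^N<\theta\}$ be the lifetime of the finite network. The overlap $m_t$ decreases strictly with $|\eta_{t-1}|$, which has a conditional density, so $\operatorname{Prob}[m_t=\theta]=0$. Theorem 1 then gives $\tau^N\to\tau$ in law, and we arrive at the main result.

**Theorem 3.** *Let $0<\alpha<\alpha_c$ and $0<\theta<\sqrt\alpha\,r_-<m_0\le1$. The barrier (22) is positive and finite, and for every $\varepsilon>0$,*

$$\lim_{\delta\to0}\lim_{N\to\infty}\operatorname{Prob}\big[\,|\delta^2\ln\tau^N-\Delta(\alpha)|>\varepsilon\,\big]=0.\tag{24}$$

### 5.2 Dependence on the loading rate

Let $\Delta_0$ be the infimum (22) without the factors $1-q_t$. The proof above, with $q=0$ and $W=0$, shows that $\Delta_0$ is the exponent implied by the recurrence of ref. 4. Let $\Delta_1=e_*^2/2$ be the barrier for a single pulse, where $R(r_+,e_*/\sigma_+)=r_-$. Since $q=0$ at $S_*$,

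$$\Delta_0\le\Delta\le\Delta_1.\tag{25}$$

**A criterion for strict inequality.** Suppose that $\Delta=\Delta_0$. Since $u_t^2-e_t^2=q_tu_t^2$, a minimizing sequence for eq. (22) satisfies $\sum_tq_tu_t^2\to0$. Stop these paths on leaving $\mathcal S_\gamma$, extend them into the past by $S_*$, and shift them to end at time zero. A subsequential limit has cost at most $\Delta$, ends at $r\le r_-+\gamma$, and satisfies $q_tu_t^2=0$ for all $t$.

Equation (16) gives $q_{t+1}\ge a_{t+1}^2+K^2\varrho_t$, and $\varrho_{t+1}>0$ whenever $q_{t+1}>0$. One nonzero control thus makes every later $q_t$ positive. The limiting path therefore has only one nonzero control. By (a), this control is applied at $S_*$ and must itself reach $r\le r_-+\gamma$. Letting $\gamma\to0$ gives $\Delta_1\le\Delta$. Consequently,

$$\Delta_0<\Delta_1\quad\Longrightarrow\quad\Delta_0<\Delta.\tag{26}$$

**Small loading rate.** As $\alpha\to0$, the formula for $h$ gives $r_-\sim\sqrt{3\pi\alpha/4}$ and $r_+\sim\alpha^{-1/2}$. Hence $\sigma_+\sim\sqrt\alpha$ and $m_+:=r_+\sigma_+\to1$.

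Put $l=\ln(1/\alpha)$, and consider a pulse $e_t=m_t+\sigma_t\sqrt{kl}$. Gaussian tail bounds give $M,K\le\alpha^{k/2}$. When the pulse is applied at $S_*$, they also give $M=\alpha^{k/2+o(1)}$. From $S_*$, the choice $k=3$ therefore gives $r_1\le\alpha<r_-$, whereas $k=3/2$ gives $r_1=\alpha^{1/4+o(1)}>r_-$. Thus

$$\tfrac12\big(m_++\sigma_+\sqrt{3l/2}\big)^2\le\Delta_1\le\tfrac12\big(m_++\sigma_+\sqrt{3l}\big)^2.$$

Now apply a pulse with $k=1$, which leaves $m_1\le\sqrt\alpha$ and $\sigma_1^2\le2\alpha$. A second pulse with $k=3$ completes the escape. Hence

$$\Delta_0\le\tfrac12\big(m_++\sigma_+\sqrt l\big)^2+O(\alpha l).$$

This lies below the lower bound for $\Delta_1$ by an amount of order $\sqrt{\alpha l}$. Equation (26) then gives $\Delta_0<\Delta$.

If all inputs satisfy $|e_t|\le1-2\varepsilon$, then for small $\alpha$ the inequalities $m_t\ge1-\varepsilon$ and $\sigma_t^2\le2\alpha$ persist by induction. This is because they imply $r_t-|b_t|\ge\varepsilon/\sqrt{2\alpha}$. Escape is then impossible, so $\liminf\Delta_0\ge1/2$. All three barriers therefore tend to $1/2$.

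**Near the storage capacity.** Put $\sigma_c^2=\alpha_c+K(r_c,0)^2$. At $b=0$ we have $\partial M/\partial(b^2)=-rK/2$ and $\partial K/\partial(b^2)=(r^2-1)K/2$. At capacity, the condition $f'(r_c)=1$ reads $r_cK/M+r_c^2K^2/\sigma_c^2=1$. Combining these relations gives

$$R(r,b)=f(r)-(\beta+o(1))b^2,\qquad\beta=\frac{r_c\alpha_c}{2\sigma_c^2},$$

as $(r,b,\alpha)\to(r_c,0,\alpha_c)$. Hence $\Delta_1\sim\sigma_c^2(r_+-r_-)/(2\beta)$.

For the matching lower bound on $\Delta_0$, it suffices to consider paths with $\frac12\sum_te_t^2\le2\Delta_1$. Their inputs are uniformly small. Until escape, $r_t\in[r_-,r_+]$, so $f(r_t)\ge r_t$ and $\sigma_t=\sigma_c+o(1)$. Thus $r_t-r_{t+1}\le(\beta+o(1))e_t^2/\sigma_c^2$, and summing over $t$ gives the bound.

Finally, expanding $h$ at its maximum gives $r_+-r_-\sim\sqrt{8(\alpha_c-\alpha)/|h''(r_c)|}$. We collect these results.

**Theorem 4.** *The barrier satisfies $\Delta(\alpha)\to1/2$ as $\alpha\to0$, and*

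$$\Delta(\alpha)\sim\frac{\sigma_c^4}{r_c\alpha_c}\sqrt{\frac{8(\alpha_c-\alpha)}{|h''(r_c)|}}\qquad(\alpha\uparrow\alpha_c).\tag{27}$$

*Moreover, $\Delta\ge\Delta_0$ for all $\alpha<\alpha_c$, with strict inequality for all sufficiently small $\alpha$.*

At these small loading rates, the true lifetime exceeds the independent-input prediction by a factor $\exp\{[\Delta-\Delta_0+o(1)]/\delta^2\}$. A large common input aligns many neurons and reduces the fresh variance $\delta^2(1-q_t)$ of the next input. Escape by successive pulses is therefore harder than independence suggests.

The power $1/2$ in eq. (27) differs from the usual power $3/2$ for additive noise at a saddle-node. The reason is that the common input acts on the overlap only at second order.

## 6. Summary

We derived the exact limiting law of sequential and autoassociative memories with common synaptic inputs, keeping binary patterns and the sign output function. In the sequential model, the crosstalk is Gaussian even when retrieval fails, but the common inputs are correlated in time.

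These correlations are carried by a quenched Gaussian field that stays bounded during retrieval. The remaining fresh noise always destroys retrieval eventually. Its variance depends on the state, and this dependence enters the exact lifetime exponent (22).

Three questions remain open. We have not determined the full range of $\alpha$ in which $\Delta>\Delta_0$. Our results do not cover times that grow in proportion to $N$, such as a full traversal of the stored cycle. For the autoassociative model, we have obtained the finite-time law but not its long-time behavior.
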